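\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem*{intformula}{Integral formula}

\newcommand{\ex}{\mathbf}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Mbar}{\overline M}
\newcommand{\Mct}{M^{ct}}
\providecommand{\abs}[1]{\left\lvert #1\right\rvert}

\title{A short proof of the three dimensional vertex formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Parker's tropical correspondence formula for Gromov-Witten invariants in
dimension $3$, a trivalent vertex of multiplicity $n$ has weight
$\sin(n\lambda/2)/(n/2)$. We prove this without any gluing formula for
Gromov-Witten invariants. Abel's theorem and the class of the theta divisor
show that the weight is $\lambda G(n\lambda)$ for a single power series $G$, and
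that $G(t)^2-4G(2t)^2+3G(t)G(3t)=0$. This equation determines $G$ from its terms
of genus $0$ and $1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take a compact Riemann surface with three marked points, and label these points
by integral $3$-vectors $\alpha$, $\beta$ and $-\alpha-\beta$. We ask for a map
of the punctured surface to $(\mathbb C^*)^3$ whose coordinates vanish to these
orders. By Abel's theorem, such a map exists exactly when three divisors
supported on the marked points are zero in the Jacobian. It is then unique up to
translation.

The same three vectors are the edges of a tropical curve $\gamma$ in
$\mathbb R^3$ with one vertex. In \cite{P}, Parker uses the exploded manifold
$\ex T^3\supset(\mathbb C^*)^3$ to define a virtual count $n_{g,\gamma}$ of
these maps in genus $g$, and sets
\[F_\gamma=\sum_{g\geq0}n_{g,\gamma}\lambda^{2g+1}\ .\]
His correspondence and gluing formulae assemble the Gromov-Witten invariants of
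$\ex T^3$ from these series. We give a new proof of his evaluation of them.

\begin{thm}[{\cite[Theorem 1.1]{P}}]\label{main}
Let $\gamma$ be the tropical curve with one vertex and edges $\alpha$, $\beta$,
$-\alpha-\beta$. When $\alpha\wedge\beta$ is nonzero and has divisibility $n$,
\[F_\gamma=\frac{\sin(n\lambda/2)}{n/2}\ .\]
When $\beta=0$ and $\alpha\neq0$, we have $F_\gamma=\lambda$.
\end{thm}

We shall show that in both cases $F_\gamma=\lambda G(n\lambda)$, taking $n=0$ in
the second, where $G(t)=1-t^2/24+\dotsb$ is an even power series satisfying
\begin{equation}\label{functional}
G(t)^2-4G(2t)^2+3G(t)G(3t)=0\ .
\end{equation}
The only such series is $\sin(t/2)/(t/2)$. Apart from the foundations needed to
define $F_\gamma$, we use the classes of the theta divisor and the zero section
of the universal Jacobian \cite{Hain,GZ}, and the degree $1/24$ of the Hodge
bundle on $\Mbar_{1,1}$.

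The proof in \cite{P} has two parts. The gluing formula, applied to several
families of tropical curves, reduces the theorem to $n=1$. A degeneration then
compares this case with invariants of $\mathbb CP^3$ and $(\mathbb CP^1)^3$,
which are known in every genus from \cite{Pand}. Bousseau \cite{Bou} and Maulik
and Ranganathan \cite{MR} use the same kind of tropical reduction in log
geometry. Three-term relations such as (\ref{functional}) go back to
\cite[section 3]{P}, where they are consequences of the gluing formula.

The closest earlier work, and the shortest route known to us, is the calculation
by Buryak and Rossi \cite[Theorem 2.1]{BR} of the integral $N_g$ in equation
(\ref{Ndef}) below. Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} identify
this integral with the log Gromov-Witten invariant of a vertex. From these papers
we take the idea of working with the theta divisor over curves of compact type.
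Buryak and Rossi also need the formula of \cite{BSSZ} for a $\psi$ class times a
double ramification cycle, which comes from splitting the virtual class of the
space of rubber maps. Our argument removes that ingredient: with a fourth marked
point, the $\psi$ classes cancel, and (\ref{functional}) is what remains. We also
pass from $F_\gamma$ to $N_g$ directly, using one global obstruction
bundle.\footnote{In particular, we do not assume that exploded and log
Gromov-Witten invariants agree. This agreement is stated as an expectation in
\cite{vfc}.}

\medskip

Section \ref{formula section} states the formula $n_{g,\gamma}=N_g$. Section
\ref{relation section} proves two relations between these integrals, and section
\ref{calculation section} solves them. Exploded manifolds are needed only in
section \ref{exploded section}, where we recall the definition of $n_{g,\gamma}$
and prove the formula stated in section \ref{formula section}.

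\section{Integral formula}\label{formula section}

Let $\Mbar_{g,m}$ be the orbifold of stable curves with marked points
$p_1,\dotsc,p_m$, where $m\geq3$. Let $\Mct_{g,m}$ be the open subset of curves
of compact type, meaning those whose dual graph is a tree. All cohomology has
real coefficients. Write $H$ for the vector bundle over $\Mbar_{g,m}$ with fiber
\[H_C=H^1(C,\mathcal O_C)=H^0(C,\omega_C)^*\ ,\]
and write $e_g$ for its Euler class.

\begin{claim}\label{support}
The class $e_g$ is represented by a closed form $\Lambda$ with compact support in
$\Mct_{g,m}$. Therefore $e_gy$ depends only on the restriction of
$y\in H^*(\Mbar_{g,m})$ to $\Mct_{g,m}$.\footnote{This is a de Rham version of
the standard vanishing of the top Hodge class away from compact type \cite{FP}.
The device of patching connections adapted to boundary strata appears in
\cite{GP}.}
\end{claim}

\begin{proof}
On a small chart around a curve $C$, integration over the vanishing cycles of the
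nodes of $C$ defines sections of $H$. At $C$, these are $2\pi i$ times residues.
The residues span a space of dimension the first Betti number of the dual graph,
and so do the vanishing cycles in the homology of a nearby smooth curve. The
constant linear combinations of these sections therefore form a trivial
subbundle. Choose a connection on the chart, invariant under automorphisms of
$C$, for which all these sections are parallel. Patch finitely many such
connections with a partition of unity.

Near a curve with a nonseparating node, the section belonging to that node is
nowhere zero. It is parallel for each connection that contributes there, and so
for the patched connection. The curvature annihilates it, and hence has zero
determinant. Take $\Lambda$ to be the real part of the top Chern form. Finally,
if a closed form equals $d\eta$ on $\Mct_{g,m}$, its product with $\Lambda$ is
$d(\Lambda\wedge\eta)$ on all of $\Mbar_{g,m}$.
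\end{proof}

Let $J\longrightarrow\Mct_{g,m}$ be the universal Jacobian. Its fiber over $C$ is
the product of the Jacobians of the components of $C$. Let $a\in\mathbb Z^m$ have
sum $0$. Because the dual graph is a tree, there is a unique way to give opposite
integers to the two branches of each node so that, together with $\sum a_ip_i$,
they form a divisor of degree $0$ on every component. These divisors define the
Abel-Jacobi section $s_a$ of $J$, which is holomorphic and additive in $a$.

Define classes on $\Mbar_{g,m}$ by
\begin{equation}\label{Theta}
\Theta(a):=\frac12\sum_ia_i^2\psi_i-\frac12\sum_\delta a_\delta^2\,\delta
\qquad\text{and}\qquad Z_g(a):=\frac{\Theta(a)^g}{g!}\ .
\end{equation}
Here $\psi_i$ is the Chern class of the cotangent line at $p_i$, the second sum
runs once over each boundary divisor $\delta$ of curves with a separating node,
and $a_\delta$ is the sum of the $a_i$ on one side of that node. These
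definitions make sense for real vectors $a$ with sum $0$.

Let $\theta\in H^2(J)$ be the class of the symmetric theta divisor, trivialized
along the zero section, and let $[0]\in H^{2g}(J)$ be the Poincar\'e dual of the
zero section. We use two facts from \cite{Hain}; see also
\cite[equation (1) and Theorem 6]{GZ}. The first is that $[0]=\theta^g/g!$. The
second is that $s_a^*\theta=\Theta(a)$ on $\Mct_{g,m}$ for integral $a$. Together,
they give
\begin{equation}\label{zero section}
s_a^*[0]=Z_g(a)\quad\text{on }\Mct_{g,m}\ .
\end{equation}

For two $3$-vectors $a$ and $b$, each with sum $0$, define
\begin{equation}\label{Ndef}
N_g(a,b):=\int_{\Mbar_{g,3}}e_gZ_g(a)Z_g(b)\ .
\end{equation}
Now let $\gamma$ be as in either case of Theorem \ref{main}. Choose a basis of
$\mathbb Z^3$ in which $\alpha_3=\beta_3=0$. The orders of the first two
coordinates of our maps at the marked points are
\[a=(\alpha_1,\beta_1,-\alpha_1-\beta_1)\qquad\text{and}\qquad
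b=(\alpha_2,\beta_2,-\alpha_2-\beta_2)\ ,\]
and $n=\abs{a_1b_2-a_2b_1}$. Section \ref{exploded section} proves the following

\begin{intformula} For all $g\geq0$,
\begin{equation}\label{integral}
n_{g,\gamma}=N_g(a,b)\ .
\end{equation}
\end{intformula}

\section{Calculation of relations between the integrals}\label{relation section}

Both of our relations come from one observation: where $s_a$ vanishes, adding a
multiple of $a$ to $x$ does not change $s_x$.

\begin{claim}\label{shear}
For real vectors $a$ and $x$ with sum $0$, and any $r\in\mathbb R$,
\[e_gZ_g(a)\,\Theta(x+ra)=e_gZ_g(a)\,\Theta(x)\ .\]
\end{claim}

\begin{proof}
Both sides are polynomial in $(a,x,r)$, so we may assume that these are integral.
The two maps $(y,z)\mapsto z+ry$ and $(y,z)\mapsto z$ from the fiber product
$J\times J$ to $J$ agree on $\{y=0\}$. The two pullbacks of $\theta$ therefore
have the same product with the Poincar\'e dual of $\{y=0\}$. Pull this identity
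back by $(s_a,s_x)$, and apply (\ref{zero section}) and Claim \ref{support}.
\end{proof}

\subsection{Three marked points}

Think of $a$ and $b$ as the rows of a matrix. By definition, $N_g(a,b)$ is
symmetric in these rows and homogeneous of degree $2g$ in each. By Claim
\ref{shear}, used $g$ times, it does not change when a multiple of one row is
added to the other. Row reduction gives
\begin{equation}\label{determinant}
N_g(a,b)=c_g(a_1b_2-a_2b_1)^{2g}\ ,\quad\text{where }
c_g:=N_g\big((1,0,-1),(0,1,-1)\big)\ .
\end{equation}
This includes the case of dependent rows, with the convention $0^0=1$. Define
\[G(t):=\sum_{g\geq0}c_gt^{2g}\ .\]
Equations (\ref{integral}) and (\ref{determinant}) then say that
\begin{equation}\label{FG}
F_\gamma=\lambda G(n\lambda)\ .
\end{equation}

\subsection{Four marked points}

We now prove equation (\ref{functional}). Take
\[a=(1,-2,1,0)\ ,\qquad b=(0,1,-2,1)\ ,\]
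and for $y\in H^2(\Mbar_{g,4})$, write
\[\langle y\rangle_g:=\int_{\Mbar_{g,4}}e_gZ_g(a)Z_g(b)\,y\ .\]
For $j=2,3,4$, let $D_j$ be the sum of the boundary divisors that separate $p_1$
and $p_j$ from the other two marked points. Record these three partitions by the
vectors
\[w_2=(1,1,-1,-1)\ ,\quad w_3=(1,-1,1,-1)\ ,\quad w_4=(1,-1,-1,1)\ .\]
Any one entry of $w_j$, or the sum of any three, has square $1$. The sum of two
entries has square $4$ for the partition defining $D_j$, and is otherwise $0$. So
(\ref{Theta}) reads
\[\Theta(w_j)=X-2D_j\]
for a class $X$ that does not depend on $j$. On the other hand,
$w_2=2w_3-a+b$ and $w_4=a+b$, so Claim \ref{shear} gives
\[\langle\Theta(w_2)\rangle_g=4\langle\Theta(w_3)\rangle_g\qquad\text{and}\qquad
\langle\Theta(w_4)\rangle_g=0\ .\]
Thus $\langle\Theta(w_2)-4\Theta(w_3)+3\Theta(w_4)\rangle_g=0$. As $1-4+3=0$, the
class $X$ cancels, leaving
\begin{equation}\label{boundary relation}
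\langle D_2\rangle_g-4\langle D_3\rangle_g+3\langle D_4\rangle_g=0\ .
\end{equation}

Let $\{j,k,l\}=\{2,3,4\}$. The components of $D_j$ are the images of
$\Mbar_{h,3}\times\Mbar_{g-h,3}$, for $0\leq h\leq g$, under maps of degree $1$.
On such a product, $H$ is a direct sum, so $e_g$ pulls back to $e_he_{g-h}$. By
Claim \ref{support} applied to both factors, we need only know the other classes
over curves of compact type. There the Jacobian is a product, and
$s_a=(s_{a'},s_{a''})$, where
\[a'=(a_1,a_j,-a_1-a_j)\qquad\text{and}\qquad a''=(a_k,a_l,-a_k-a_l)\ .\]
By (\ref{zero section}), $Z_g(a)$ restricts to $Z_h(a')Z_{g-h}(a'')$, and
similarly for $b$. Hence
\[\langle D_j\rangle_g=\sum_{h=0}^gN_h(a',b')N_{g-h}(a'',b'')\ .\]
With the notation $n_{ij}:=\abs{a_ib_j-a_jb_i}$, equation (\ref{determinant})
turns this into
\[\sum_g\langle D_j\rangle_gt^{2g}=G(n_{1j}t)G(n_{kl}t)\ .\]
For our $a$ and $b$,
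\[(n_{12},n_{34})=(1,1)\ ,\quad(n_{13},n_{24})=(2,2)\ ,\quad
(n_{14},n_{23})=(1,3)\ ,\]
so equation (\ref{boundary relation}) is equation (\ref{functional}).

\section{Calculating $F_\gamma$}\label{calculation section}

As $\Mbar_{0,3}$ is a point, $c_0=1$. In genus $1$, the class $e_1$ is pulled
back from $\Mbar_{1,1}$, where it has degree $-1/24$. On the fiber of
$\Mbar_{1,3}\longrightarrow\Mbar_{1,1}$ over a smooth curve $(E,p_3)$, the two
sections that define $c_1$ give the map $(p_1-p_3,p_2-p_3)$ to $E\times E$. This
map has degree $1$, so (\ref{zero section}) gives $c_1=-1/24$.

For $g\geq2$, the coefficient of $t^{2g}$ in equation (\ref{functional}) has the
form
\[(5-8\cdot4^g+3\cdot9^g)\,c_g+(\text{a polynomial in }c_1,\dotsc,c_{g-1})=0\ .\]
The factor multiplying $c_g$ is positive because $(9/4)^g>8/3$. So
(\ref{functional}) has at most one even solution beginning with $1-t^2/24$. The
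series $\sin(t/2)/(t/2)$ begins this way, and it is a solution because
\[\sin^2u-\sin^22u+\sin u\sin3u=0\ .\]
Therefore $G(t)=\sin(t/2)/(t/2)$. Equation (\ref{FG}) now gives
$F_\gamma=\sin(n\lambda/2)/(n/2)$ for $n>0$, and $F_\gamma=\lambda$ for $n=0$.
To finish the proof of Theorem \ref{main}, it remains to establish
(\ref{integral}).

\section{Derivation using exploded manifolds}\label{exploded section}

\subsection{The definition of $F_\gamma$}

We use the language of \cite{iec}. Fix $g$, and consider curves
$f=(f_1,f_2,f_3)$ in $\ex T^3$ of genus $g$ with three ends, at which $f_1$,
$f_2$ and $f_3$ have orders $a$, $b$ and $0$. The following general results
underlie the definition of $F_\gamma$.

\begin{itemize}
\item The stack of stable holomorphic curves with this data is complete
\cite{cem}.

\item Let $V$ be a finite rank sheaf of $(0,1)$-forms on the stack of stable,
not necessarily holomorphic, curves. Suppose that $V$ is simply generated, which
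holds if it locally has a basis pulled back from the universal curve over
$\Mbar_{g,3}$. If the linearization of $\dbar$ at a holomorphic curve $f$ is
transverse to $V$, then near $f$, the stack $\dbar^{-1}V$ is the quotient of a
family of curves by a finite group \cite[Theorem 6.6]{evc}. Kuranishi charts are
obtained in this way.

\item Given a cover by compatible Kuranishi charts, the virtual fundamental
class is the zero set of a small, transverse, weighted branched perturbation of
$\dbar$. The resulting invariants, and the contribution to them of each tropical
curve, are independent of these choices \cite{evc,vfc}.

\item Stokes' theorem holds on an oriented exploded manifold for completely
supported forms in the complex $\Omega^*$ of \cite{dre}; see
\cite[Theorem 3.4]{dre}. This complex contains all pullbacks of forms from
ordinary manifolds.
\end{itemize}

The part of the virtual class over $\gamma$, or more precisely its tropical
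completion at $\gamma$, is a weighted sum of copies of $\ex T^3$. In
\cite[section 6.1]{P}, $n_{g,\gamma}$ is defined by integrating over it a form
pulled back by evaluation at the ends, normalized to have integral $1$ on each
copy. (Our $\gamma$ has no automorphisms.) So $n_{g,\gamma}$ is the total signed
weight of these copies.

\subsection{A global obstruction bundle}

A stable holomorphic curve in $\ex T^3$ has stable domain. Indeed, on a spherical
component with fewer than three special points, the map is either constant or a
refinement of an edge. We may therefore work with curves whose domain is stable.

Choose, smoothly and linearly over $\Mbar_{g,3}$, a $(0,1)$-form representing
each element of $H$, supported away from the nodes and marked points. This is
possible locally because no nonzero section of $\omega_C$ pairs to zero with all
such forms. Local choices can be averaged over automorphisms and patched by a
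partition of unity. From now on, regard elements of $H$ as $(0,1)$-forms, and set
$V:=H^{\oplus3}$.

In the invariant trivialization of the tangent bundle of $\ex T^3$, the
components of $\dbar f$ are
\[\xi_i:=f_i^{-1}\dbar f_i\ .\]
Multiplying $f_i$ by $e^u$ adds $\dbar u$ to $\xi_i$. So, with the domain fixed,
the linearized operator is the standard complex linear $\dbar$ on
$\mathbb C^3$-valued functions. Its kernel consists of the constants, and $V$ is
a complement to its image. Thus $V$ serves as an obstruction bundle at every
holomorphic curve. A neighborhood $\mathcal N$ of the holomorphic curves in
$\dbar^{-1}V$ is an exploded orbifold, whose charts are compatible Kuranishi
charts because they share the same $V$.

Translation by $\ex T^3$ preserves $\mathcal N$ and $\xi=(\xi_1,\xi_2,\xi_3)$.
Over a small chart of $\Mbar_{g,3}$, choose a section $z$ of the universal curve
avoiding the special points. Evaluation at $z$ splits $\mathcal N$ over this
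chart as $\{f(z)=1\}\times\ex T^3$. So $\mathcal B:=\mathcal N/\ex T^3$ is an
exploded orbifold. By the previous paragraph, its tangent space at a holomorphic
curve is the space of deformations of the domain, with the complex orientation.
Both the dimension of $\mathcal B$ and the real rank of $V$ are $6g$. The section
$\xi$ of $V$ has complete zero set, so after shrinking $\mathcal B$, the set
$\{\abs\xi\leq\epsilon\}$ is complete for small $\epsilon$.

Choose a small, transverse, weighted branched perturbation of $\xi$ on
$\mathcal B$. It has finitely many zeros, all isolated. None has an internal
edge, because rescaling the tropical part of such a curve moves it in
$\mathcal B$ in a direction along which all sections of $V$ are constant. Pulling
back to $\mathcal N$, we get a virtual class with one translation orbit over
$\gamma$ for each zero. Hence $n_{g,\gamma}$ is the signed, weighted number of
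zeros in $\mathcal B$.

Let $\tau$ be a Thom form on the bundle $H\longrightarrow\Mbar_{g,3}$, supported
close to the zero section. Then
\begin{equation}\label{Thom}
n_{g,\gamma}=\int_{\mathcal B}\xi_1^*\tau\wedge\xi_2^*\tau\wedge\xi_3^*\tau\ .
\end{equation}
Indeed, by Stokes' theorem the integral is unchanged if we first deform $\xi$
linearly to its perturbation, and then concentrate $\tau$ at the zero section.
After that, it counts the zeros.

\subsection{The third coordinate}

Suppose that $f$ is holomorphic. The tropical part of $f_3$ is a balanced
function on a connected graph, with derivative $0$ on the ends. It is constant by
the maximum principle. Up to translation, $f_3$ is then a $\mathbb C^*$-valued
holomorphic function on a compact nodal curve, so $f_3$ is constant.

For nearby curves, $f_3$ is therefore a constant times $e^u$ for some function
$u$. So $\xi_3=\dbar u$ is zero in $H^1(C,\mathcal O_C)$, and as $\xi_3$ is one
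of our chosen representatives, $\xi_3=0$. We may assume that $\mathcal B$ was
chosen small enough for this to hold everywhere.

Now $\xi_3^*\tau$ is the pullback of a form on $\Mbar_{g,3}$ representing $e_g$,
and $\xi_1^*\tau\wedge\xi_2^*\tau$ has complete support. Stokes' theorem allows us
to replace $\xi_3^*\tau$ in (\ref{Thom}) by the form $\Lambda$ from Claim
\ref{support}:
\begin{equation}\label{compact type}
n_{g,\gamma}=\int_{\mathcal B}\Lambda\wedge\xi_1^*\tau\wedge\xi_2^*\tau\ .
\end{equation}
Only curves of compact type contribute to this integral.

\subsection{The first two coordinates}

For $C$ of compact type and $\eta\in H_C$, let $\exp\eta$ be the trivial line
bundle with holomorphic structure $\dbar-\eta$. The map
$\exp\colon H\longrightarrow J$ is the fiberwise universal cover, and preserves
orientation.

\begin{claim}\label{Abel}
On an exploded curve whose underlying stable curve $C$ has compact type, the
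equation $f_1^{-1}\dbar f_1=\eta$ has a solution with orders $a$ at the ends if
and only if $\exp\eta=s_a(C)$. The solution is unique up to translation.
\end{claim}

\begin{proof}
On each component of $C$, a solution is a constant in $\ex T$ times a meromorphic
section of $\exp\eta$. The divisor of this section has degree $0$ and is
supported at the special points. The orders on the two branches of a node are
opposite. These are therefore the divisors that define $s_a(C)$, and so
$\exp\eta=s_a(C)$.

Conversely, if $\exp\eta=s_a(C)$, each component has such a section, unique up to
scale. At a node with coordinates $\tilde z\tilde w=q$, where $q\in\ex T$ is the
gluing parameter, we have $\tilde z^k=q^k\tilde w^{-k}$. So, for any $q$, the
sections on the two sides join for exactly one ratio of their constants. As the
dual graph is a tree, the constant on one component is free and determines all
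the others.
\end{proof}

The same construction works in families. The divisors defining $s_a$ are obtained
by twisting $\mathcal O(\sum a_ip_i)$ by the components of the universal curve
over the boundary divisors, and this twist accounts for the factors $q^k$. It
also applies to $f_2$ and $f_3$. Hence the part of $\mathcal B$ over
$\Mct_{g,3}$ is the explosion of a neighborhood of $\{\xi_1=\xi_2=0\}$ in the
covering space
\[\{(C,\xi_1,\xi_2):\ \exp\xi_1=s_a(C),\ \exp\xi_2=s_b(C)\}
\longrightarrow\Mct_{g,3}\ .\]

Because $\Lambda$ has compact support, we can make the support of $\tau$ so small
that the form $\Lambda\wedge\xi_1^*\tau\wedge\xi_2^*\tau$ on this covering space
is supported inside our neighborhood. We may then compute (\ref{compact type}) on
the whole covering space, by summing over its sheets. The sum of $\tau$ over the
sheets of $\exp$ is a form $\exp_*\tau$ on $J$ representing $[0]$. Using
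(\ref{zero section}), we obtain
\[n_{g,\gamma}
=\int_{\Mct_{g,3}}\Lambda\wedge s_a^*(\exp_*\tau)\wedge s_b^*(\exp_*\tau)
=\int_{\Mbar_{g,3}}e_gZ_g(a)Z_g(b)\ .\]
This is the integral formula (\ref{integral}), and Theorem \ref{main} is proved.

\end{document}
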